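\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\numberwithin{equation}{section}

\title[Free resolutions and actions of Koszul complexes]
{Minimal free resolutions and \\ actions of Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchsbaum and Eisenbud observed that their rank conjecture holds for a module of finite length if its minimal free resolution is a dg module over the Koszul complex of some system of parameters. We show that such a system of parameters need not exist. There are counterexamples over every regular local ring of dimension at least three, and cyclic ones in dimension at least five. They are detected by a sharp lower bound for the ranks of a dg module over a Koszul complex.
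\end{abstract}

\maketitle

\section{Introduction}

Let $(Q,\m,k)$ be a regular local ring of dimension $n$, let $M\neq 0$ be a $Q$-module of finite length, and let $(F,d)$ be its minimal free resolution. If $f_1,\ldots,f_c$ annihilate $M$, then there are endomorphisms $h_i$ of $F$ of degree $1$ such that
\begin{equation}\label{eq:homotopy}
dh_i+h_id=f_i .
\end{equation}
We say that $f=(f_1,\ldots,f_c)$ \emph{acts} on a complex $F$ if there are such $h_i$ that in addition satisfy
\begin{equation}\label{eq:strict}
h_i^2=0,\qquad h_ih_j+h_jh_i=0 .
\end{equation}
Equivalently, $F$ can be made into a differential graded (dg) module over the Koszul complex $K(f)$.

Buchsbaum and Eisenbud, \cite[Section~1]{BE}, conjectured that minimal resolutions of cyclic modules are commutative dg algebras and that minimal resolutions of other modules are dg modules over these. From this they derived the inequalities
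\begin{equation}\label{eq:beh}
\beta_i(M):=\rank F_i\geq \binom{n}{i},
\end{equation}
now known as the \emph{Buchsbaum--Eisenbud--Horrocks conjecture}. Their derivation uses much less than the conjectured structures. It is enough that a single system of parameters acts on $F$.

The structure conjectures were disproved by Avramov, \cite{Av1}, who found obstructions to the action of a \emph{given} regular sequence. However, it follows from a theorem of Shamash, \cite{Sh}, that these obstructions vanish for all sequences in $\m\cdot\ann M$, cf.\ \cite[Section~3]{Av2}. Srinivasan, \cite{Sr}, showed that the obstructions do not detect all resolutions without a dg algebra structure, but such a structure is more than what is needed for \eqref{eq:beh}. This leaves the question of whether \emph{some} system of parameters, possibly very deep in $\m$, always acts on $F$. A positive answer would prove \eqref{eq:beh}. To our knowledge the question has remained open, and in this article we answer it in the negative.

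\begin{thm}\label{thm:main}
Let $(Q,\m)$ be a regular local ring of dimension $n$.
\begin{enumerate}
\item[(a)] If $n\geq 3$, there is a $Q$-module of finite length on whose minimal free resolution no regular sequence of length $c$ with $\binom c2\geq n$ acts.
\item[(b)] If $n\geq 5$, there is an $\m$-primary ideal $I$ such that no regular sequence of length $c$ with $3c>2n+4$ acts on the minimal free resolution of $Q/I$.
\end{enumerate}
In particular, no system of parameters acts on these resolutions.
\end{thm}

There is no restriction on the characteristic. Note that (a) rules out all regular sequences longer than about $\sqrt{2n}$, so the method of Buchsbaum and Eisenbud cannot even yield an exponential bound for all modules. The condition $n\geq 3$ is necessary: if $F$ has length at most $2$, the left-hand sides in \eqref{eq:strict} take values in $\ker (F_2\to F_1)=0$. In (b) one needs at least $n\geq 4$, since resolutions of length at most $3$ of cyclic modules are dg algebras, \cite{BE}. We do not settle the cyclic case when $n=4$.

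Since we must exclude all sequences at once, we need an obstruction that does not refer to the sequence. Ours is numerical.

\begin{thm}\label{thm:rank}
Let $Q$ be a regular local ring and let $F$ be a complex of finitely generated free $Q$-modules with $F_i=0$ for $i<0$. Assume that a regular sequence of length $c$ acts on $F$ and that $H_0(F)$ needs at least $t$ generators, where $1\leq t\leq c$. Then
\begin{equation}\label{eq:rank}
\rank F_i\ \geq\ \binom{c}{i}+\binom{c-1}{i}+\cdots+\binom{c-t+1}{i}
\quad\text{for all } i .
\end{equation}
\end{thm}

For $t=1$ this is the observation from \cite{BE}. For $t=2$ and $c=n$ the right-hand side is one of the two bounds that appear in Charalambous' theorem on multigraded modules, \cite{Ch}. Equality can hold in \eqref{eq:rank} for all $i$ simultaneously, for any $t\leq c\leq n$, see Example~\ref{ex:sharp}.

We prove Theorem~\ref{thm:rank} in Section~\ref{sec:rank} by estimating the ranks of the maps $F_0\to F_j$ given by products of $j$ general homotopies. If one of these ranks is too small, then all such products kill one and the same minimal generator of $H_0(F)$ along a subvariety of large dimension, which contradicts the canonical element theorem. Playing off the height of an order ideal against a rank in this way goes back to the proof of the syzygy theorem by Evans and Griffith, \cite{EG}. In Section~\ref{sec:main} we obtain Theorem~\ref{thm:main} by constructing modules with too few relations.

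Iyengar and Walker, \cite{IW}, found complexes with homology of finite length and total rank less than $2^n$. No system of parameters can act on these, but they are not resolutions. Indeed, the total rank of $F$ is at least $2^n$ by Walker's theorem, \cite{Wa}, if $2\neq0$ in $k$, and by VandeBogert's theorem, \cite{VB}, if $2=0$ in $Q$. In Section~\ref{sec:complexes} we show that, also for complexes that are not resolutions, all obstructions disappear if one may replace the complex by a quasi-isomorphic one and the sequence lies in the square of the ideal of null-homotopic scalars.

\section{Preliminaries}

Except in Section~\ref{sec:complexes}, $(Q,\m,k)$ is a regular local ring of dimension $n$ with fraction field $L$. We write $E_L=E\otimes_QL$ for a $Q$-module $E$. Regular sequences are always contained in $\m$, and thus they can be extended to systems of parameters.

\subsection{Koszul complexes and their modules}\label{ssec:koszul}

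The Koszul complex $K=K(f)$ of $f_1,\ldots,f_c$ is the exterior algebra of a free module $K_1$ with basis $e_1,\ldots,e_c$, with the differential determined by $de_i=f_i$. If $f$ acts on $F$, we let $e_i$ operate as $h_i$. Then
\begin{equation}\label{eq:leibniz}
d(\xi m)=(d\xi)m+(-1)^j\xi\, dm,\qquad \xi\in K_j,\ m\in F.
\end{equation}
If $f$ acts on $F$, then so does each subsequence of $f$. Moreover, \eqref{eq:homotopy} and \eqref{eq:strict} are preserved by base change and by transposition. In particular $f$ acts on $\Hom_Q(F,Q)$.

\subsection{Duality}\label{ssec:duality}

Let $M$ have finite length and minimal free resolution $F$. Then $\Hom_Q(F,Q)$, with $\Hom_Q(F_{n-i},Q)$ placed in degree $i$, is the minimal free resolution of $M^\vee=\Ext^n_Q(M,Q)$. This module is isomorphic to the Matlis dual of $M$, so it has the same length and annihilator as $M$. We have
\begin{equation}\label{eq:dual}
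\beta_i(M^\vee)=\beta_{n-i}(M),\qquad \beta_n(M)=\dim_k\soc M,
\end{equation}
where $\soc M=(0:_M\m)$.

\subsection{The canonical element theorem}

Hochster, \cite{Ho}, proved the following result for rings that contain a field, and showed that in general it follows from the direct summand conjecture. The latter was proved by Andr\'e, \cite{An}.

\begin{thm}\label{thm:ce}
Let $B$ be a Noetherian local ring of dimension $j$ with residue field $k$, let $g=(g_1,\ldots,g_j)$ be a system of parameters of $B$, and let $P$ be a free resolution of $k$ over $B$. Then each morphism of complexes $K(g)\to P$ that induces the natural surjection $B/(g)\to k$ is nonzero in degree $j$.
\end{thm}

\subsection{Specializing an element of a kernel}

The next lemma is closely related to the generalized principal ideal theorem of Eisenbud and Evans, \cite{EE}. We include a proof of the form that we need.

\begin{lma}\label{lma:krull}
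Assume that $k$ is algebraically closed. Let $\phi\colon G\to E$ be a noninjective map of finitely generated free $Q$-modules, where $\rank G=r+1$. Then there are an element $m\in G\setminus\m G$ and a prime ideal $\p$ such that
\[
\phi(m)\in\p E\quad\text{and}\quad \dim Q/\p\geq n-r.
\]
\end{lma}

\begin{proof}
Let $\epsilon_0,\ldots,\epsilon_r$ be a basis of $G$ and let $\sum w_a\epsilon_a$ be a nonzero element of $\ker\phi$. Since $k$ is algebraically closed, the map $Q\to k$ extends to a homomorphism $\pi\colon V\to k$, where $V\supseteq Q$ is a valuation ring of $L$. We may assume that $w_0$ has the smallest value among the $w_a$, so that $u_a:=w_a/w_0\in V$. Choose $b_a\in Q$ with $\pi(b_a)=\pi(u_a)$, and let
\[
m=\epsilon_0+b_1\epsilon_1+\cdots+b_r\epsilon_r .
\]

Let $\mathfrak P$ be the kernel of the map $Q[T_1,\ldots,T_r]\to V$, $T_a\mapsto u_a$. It is a prime of height $r$, since it meets $Q$ in $0$ and generates a maximal ideal of $L[T]$. By the choice of the $b_a$, it is contained in $\mathfrak n=(\m,T_1-b_1,\ldots,T_r-b_r)$. The ring $S=Q[T]_{\mathfrak n}$ is regular of dimension $n+r$, and hence $\dim S/\mathfrak PS=n$. By Krull's theorem
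\[
S/(\mathfrak P,T_1-b_1,\ldots,T_r-b_r)=Q/\mathfrak a
\]
has dimension at least $n-r$; here $\mathfrak a\subseteq\m$ is the image of $\mathfrak P$ under $T_a\mapsto b_a$. The entries of $\phi(\epsilon_0)+\sum_{a\geq 1}T_a\phi(\epsilon_a)$ belong to $\mathfrak P$, so the entries of $\phi(m)$ belong to $\mathfrak a$. Now take a prime $\p\supseteq\mathfrak a$ with $\dim Q/\p=\dim Q/\mathfrak a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

There is a flat local extension $Q\to Q'$ of Noetherian local rings such that $\m Q'$ is the maximal ideal of $Q'$ and the residue field of $Q'$ is an algebraic closure of $k$. The ring $Q'$ is regular, and base change to $Q'$ affects neither the hypotheses of Theorem~\ref{thm:rank} nor the ranks. We therefore assume that $k$ is algebraically closed. In particular $L$ is infinite.

Let $f$ be the regular sequence that acts on $F$ and let $K=K(f)$. Choose $t$ elements of $F_0$ whose classes in $H_0(F)/\m H_0(F)$ are linearly independent. They form a basis of a direct summand $G$ of $F_0$, and each $m\in G\setminus\m G$ has a nonzero class in $H_0(F)/\m H_0(F)$.

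\begin{lma}\label{lma:nonvanishing}
Let $m\in G\setminus \m G$ and $1\leq j\leq c$. If $\p$ is a prime ideal such that $K_jm\subseteq\p F_j$, then $\dim Q/\p<n-c+j$.
\end{lma}

\begin{proof}
Assume that $\dim Q/\p\geq n-c+j$. Extend $f$ to a system of parameters by elements $y=(y_1,\ldots,y_{n-c})$. Then $\dim Q/(\p,y)\geq j$, so there is a prime $\mathfrak q\supseteq(\p,y)$ such that $B=Q/\mathfrak q$ has dimension $j$. The ideal $(f)B$ is primary to the maximal ideal of $B$, and so it contains a system of parameters $g_1,\ldots,g_j$. Choose $\xi_1,\ldots,\xi_j\in K_1$ such that $d\xi_a$ maps to $g_a$.

Since $dm=0$, it follows from \eqref{eq:leibniz} that
\[
\alpha\colon K(g)\to F\otimes_QB,\qquad e_{a_1}\cdots e_{a_i}\mapsto \xi_{a_1}\cdots\xi_{a_i}m,
\]
is a morphism of complexes of $B$-modules. It vanishes in degree $j$, since $\p\subseteq\mathfrak q$. Next, there is a map $H_0(F\otimes_QB)\to k$ that sends the class of $m$ to $1$. As $F\otimes_QB$ consists of free modules in nonnegative degrees, this map lifts to a morphism $\gamma$ from $F\otimes_QB$ to a free resolution of $k$ over $B$. Then $\gamma\alpha$ contradicts Theorem~\ref{thm:ce}.
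\end{proof}

Write $U=(K_1)_L$. For $1\leq j\leq c$ and $\xi_1,\ldots,\xi_j\in U$, let $W(\xi_1,\ldots,\xi_j)$ be the kernel of the map
\begin{equation}\label{eq:product}
G_L\to (F_j)_L,\qquad m\mapsto\xi_1\cdots\xi_jm .
\end{equation}
By \eqref{eq:strict} it is independent of the order of the $\xi_a$, and it can only grow when a vector is added to the list. Let $\rho_j$ be the largest rank of \eqref{eq:product}. It is attained on a nonempty Zariski open subset of $U^j$, and
\[
t\geq \rho_1\geq\rho_2\geq\cdots\geq\rho_c .
\]
In general the kernel moves with the $\xi_a$. The following lemma shows that this can only happen where the sequence $\rho_j$ drops.

\begin{lma}\label{lma:plateau}
Assume that $1\leq j<c$ and $\rho_j=\rho_{j+1}$. Then there is a subspace $W\subseteq G_L$ of codimension $\rho_j$ such that $K_jW=0$.
\end{lma}

\begin{proof}
Let $\Omega\subseteq U^{2j}$ be the set of $(\xi_1,\ldots,\xi_{2j})$ such that all products of $j$ consecutive entries, and all products of $j+1$ consecutive entries, have rank $\rho_j$ on $G_L$. It is a finite intersection of nonempty open sets, and hence nonempty and open. For a point in $\Omega$ and $1\leq a\leq j$ we have
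\[
W(\xi_a,\ldots,\xi_{a+j-1})\subseteq W(\xi_a,\ldots,\xi_{a+j})\supseteq W(\xi_{a+1},\ldots,\xi_{a+j}).
\]
The three spaces have the same codimension, so they coincide. It follows that
\begin{equation}\label{eq:slide}
W(\xi_1,\ldots,\xi_j)=W(\xi_{j+1},\ldots,\xi_{2j}).
\end{equation}
Now fix the first $j$ entries of some point in $\Omega$, and let $W$ be the left-hand side of \eqref{eq:slide}. Then $\zeta_1\cdots\zeta_jW=0$ for all $(\zeta_1,\ldots,\zeta_j)$ in a nonempty open subset of $U^j$, and therefore for all points in $U^j$. These products span $(K_j)_L$.
\end{proof}

\begin{prop}\label{prop:rho}
We have $\rho_j\geq\min(t,c-j+1)$ for $1\leq j\leq c$.
\end{prop}

\begin{proof}
We use descending induction over $j$. By Lemma~\ref{lma:nonvanishing} with $\p=0$ we have $K_cG\neq0$, i.e., $\rho_c\geq1$.

Let $j<c$ and assume that the statement holds for $j+1$ but not for $j$. Then $r:=\rho_j$ satisfies $r<t$ and $r\leq c-j$. Hence
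\[
r\geq\rho_{j+1}\geq\min(t,c-j)\geq r,
\]
and Lemma~\ref{lma:plateau} gives a subspace $W\subseteq G_L$ of codimension $r$ with $K_jW=0$. Let $G'$ be a direct summand of $G$ of rank $r+1$. Then $G'_L\cap W\neq 0$, so the map
\[
G'\to\Hom_Q(K_j,F_j),\qquad m\mapsto(\xi\mapsto\xi m),
\]
is not injective. By Lemma~\ref{lma:krull} there are $m\in G'\setminus\m G'$ and a prime $\p$ such that $K_jm\subseteq\p F_j$ and
\[
\dim Q/\p\geq n-r\geq n-c+j.
\]
Since $m\notin \m G$, this contradicts Lemma~\ref{lma:nonvanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The case $i=0$ is clear, so let $i\geq1$. Choose $\xi_1,\ldots,\xi_c\in U$ such that $W_j:=W(\xi_1,\ldots,\xi_j)$ has codimension $\rho_j$ for each $j$. Then $W_1\subseteq\cdots\subseteq W_c$, and by Proposition~\ref{prop:rho}, $W_{c-a}$ has codimension at least $a+1$ for $0\leq a\leq t-1$. We can thus successively choose $m_0,\ldots,m_{t-1}\in G_L$ such that $m_0,\ldots,m_a$ are linearly independent modulo $W_{c-a}$. Since the $W_j$ increase, it follows that for every $j$
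\begin{equation}\label{eq:independent}
\text{the $m_a$ with $a\leq c-j$ are linearly independent modulo $W_j$.}
\end{equation}

For $S\subseteq\{1,\ldots,c\}$, let $\xi_S$ be the product of the $\xi_s$, $s\in S$, in increasing order. We claim that the elements
\[
\xi_Sm_a\in (F_i)_L,\qquad 0\leq a\leq t-1,\quad S\subseteq\{1,\ldots,c-a\},\quad |S|=i,
\]
are linearly independent. Their number is the right-hand side of \eqref{eq:rank}, so this proves the theorem.

Assume that $\sum\lambda_{S,a}\xi_Sm_a=0$ is a nontrivial relation. Among the sets that occur with a nonzero coefficient, choose $S_0$ with $j:=\max S_0$ as large as possible. Any other set $S$ that occurs is a subset of $\{1,\ldots,j\}$ of the same size as $S_0$, and hence it meets $T=\{1,\ldots,j\}\setminus S_0$. Multiplying the relation by $\xi_T$ therefore gives
\[
\xi_1\cdots\xi_j\sum_{a\leq c-j}\lambda_{S_0,a}m_a=0 .
\]
By \eqref{eq:independent} all $\lambda_{S_0,a}$ vanish, contrary to the choice of $S_0$.
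\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $x_1,\ldots,x_n$ generate $\m$. For $t\geq1$, let $M_t$ be the cokernel of the $t\times(n+t-1)$ matrix
\begin{equation}\label{eq:band}
\left[\begin{array}{ccccccc}
x_1&x_2&\cdots&x_n&&&\\
&x_1&x_2&\cdots&x_n&&\\
&&\ddots&&&\ddots&\\
&&&x_1&x_2&\cdots&x_n
\end{array}\right].
\end{equation}
This is a standard example of the modules studied by Buchsbaum and Rim, \cite{BR}. Over the residue field of a prime $\p\neq\m$, the matrix is in echelon form with nonzero rows, so it has rank $t$. Thus $M_t$ has finite length, and since the entries are in $\m$,
\begin{equation}\label{eq:bettiM}
\beta_0(M_t)=t,\qquad\beta_1(M_t)\leq n+t-1 .
\end{equation}

To get a cyclic example we attach $M_2^\vee$ to a complete intersection.

\begin{lma}\label{lma:ideal}
If $n\geq3$, there is an $\m$-primary ideal $I$ such that
\[
\beta_n(Q/I)\geq3\quad\text{and}\quad\beta_{n-1}(Q/I)\leq 2n+1 .
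\]
\end{lma}

\begin{proof}
Put $x_0=x_{n+1}=0$. Then $M_2$ has generators $u,v$ and relations
\begin{equation}\label{eq:relations}
x_{i+1}u=-x_iv,\qquad 0\leq i\leq n .
\end{equation}
For $1\leq a,b\leq n$ we get $x_ax_bu=-x_{a-1}x_bv=x_{a-1}x_{b+1}u$. Repeating this until one of the indices is $0$ or $n+1$, we see that $\m^2u=0$. By \eqref{eq:relations}, $\m M_2$ is generated by $x_2u,\ldots,x_nu$. Hence $\m^2M_2=0$ and $M_2$ has length at most $n+1$.

Let $N=M_2^\vee$. By Section~\ref{ssec:duality} and \eqref{eq:bettiM},
\[
\m^2N=0,\qquad\dim_k\soc N=2,\qquad\beta_{n-1}(N)\leq n+1 .
\]
Moreover $N$ can be generated by $n$ elements. Otherwise, as its length is at most $n+1$, it would be isomorphic to $k^{n+1}$, whose socle is too large.

Let $J=(x_1^2,\ldots,x_n^2)$. Since $J/J^2\cong(Q/J)^n$ and $JN=0$, there is a surjection $J\to N$. Let $I$ be its kernel. Then $\m^2J\subseteq I\subseteq J$, and there is an exact sequence
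\[
0\to N\to Q/I\to Q/J\to0 .
\]
The associated long exact sequence for $\Tor^Q(-,k)$ gives
\[
\beta_{n-1}(Q/I)\leq\beta_{n-1}(N)+\beta_{n-1}(Q/J)\leq(n+1)+n .
\]
Finally, let $s=x_1\cdots x_n$. Then $s\notin J$, whereas $\m s\subseteq\m^{n-1}J\subseteq I$. Thus the class of $s$ is an element of $\soc(Q/I)$ that is not in $N$. Together with $\soc N$ it spans a space of dimension $3$, so $\beta_n(Q/I)\geq3$ by \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), let $t$ be the smallest positive integer with $\binom t2\geq n$, and consider $M_t$. Assume that a regular sequence of length $c\geq t$ acts on its minimal resolution. Then so do the first $t$ elements of the sequence, and Theorem~\ref{thm:rank} gives
\[
\beta_1(M_t)\geq t+(t-1)+\cdots+1=\binom t2+t\geq n+t .
\]
This contradicts \eqref{eq:bettiM}.

For (b), let $I$ be as in Lemma~\ref{lma:ideal}. Assume that a regular sequence of length $c$ with $3c>2n+4$ acts on the minimal resolution of $Q/I$; note that $c\geq3$. By Sections~\ref{ssec:koszul} and~\ref{ssec:duality} it also acts on the minimal resolution of $(Q/I)^\vee$, and this module needs at least three generators. By \eqref{eq:dual} and Theorem~\ref{thm:rank} with $t=3$,
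\[
\beta_{n-1}(Q/I)=\beta_1\big((Q/I)^\vee\big)\geq c+(c-1)+(c-2)>2n+1 ,
\]
which contradicts Lemma~\ref{lma:ideal}.

The last statement follows since $c=n$ satisfies the condition in (a) when $n\geq3$ and the condition in (b) when $n\geq5$.
\end{proof}

\section{Examples}

We first write out the ideal in Theorem~\ref{thm:main}~(b) in the lowest dimension.

\begin{ex}
Let $Q=k[[x_1,\ldots,x_5]]$. Then $M_2$ has the $k$-basis $u,v,x_1v,\ldots,x_4v$. Dualizing, we find that $N$ has a basis $\epsilon_1,\ldots,\epsilon_4,p,q$ with
\[
x_i\epsilon_i=p,\qquad x_{i+1}\epsilon_i=q,\qquad x_j\epsilon_i=0\ \text{ for } j\neq i,i+1 .
\]
These relations force $\m p=\m q=0$, since for each $j$ there is an $i\leq 4$ with $j\neq i,i+1$. Hence they give a presentation of $N$. If we map $x_i^2$ to $\epsilon_i$ for $i\leq4$ and $x_5^2$ to $0$, we obtain
\begin{multline*}
I=(x_5^2)+\big(x_jx_i^2\mid 1\leq i\leq4,\ j\neq i,i+1\big)\\
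+\big(x_i^3-x_1^3,\ x_{i+1}x_i^2-x_2x_1^2\mid 2\leq i\leq4\big).
\end{multline*}
The ring $Q/I$ has Hilbert function $(1,5,14,12,5,1)$, and $\beta_4(Q/I)\leq11$. An action of a system of parameters would require $\beta_4(Q/I)\geq 12$.
\end{ex}

Next we show that Theorem~\ref{thm:rank} cannot be improved.

\begin{ex}\label{ex:sharp}
Let $1\leq t\leq c\leq n$, let $A=K(x_1^2,\ldots,x_t^2)$, and let $A'=K(x_1,\ldots,x_t)$. The map $A\to A'$ given by $e_i\mapsto x_ie_i$ is a morphism of dg algebras. Its mapping cone $C$, shifted so that $C_i=A'_{i+1}\oplus A_i$, is therefore a dg $A$-module. The only homology of $C$ is
\[
H_0(C)=(x_1,\ldots,x_t)/(x_1^2,\ldots,x_t^2),
\]
which needs $t$ generators. Let $C'\subseteq C$ be the dg submodule with $C'_i=C_i$ for $i\geq1$, with $C'_0=\ker(C_0\to C_{-1})$, and with $C'_{-1}=0$. Then $C'_0$ is free of rank $t$, and
\[
\rank C'_i=\binom{t+1}{i+1}=\binom ti+\cdots+\binom1i,\qquad i\geq1 .
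\]
The sequence $x_1^2,\ldots,x_t^2,x_{t+1},\ldots,x_c$ acts on $F=C'\otimes_QK(x_{t+1},\ldots,x_c)$, the module $H_0(F)$ needs $t$ generators, and
\[
\sum_i(\rank F_i)z^i=(1+z)^c+(1+z)^{c-1}+\cdots+(1+z)^{c-t+1}.
\]
Thus equality holds in \eqref{eq:rank} for all $i$.
\end{ex}

\section{Actions up to quasi-isomorphism}\label{sec:complexes}

Minimality is essential in Theorem~\ref{thm:main}. Any sequence in $\ann M$ acts on some free resolution of $M$, see \cite[Section~2]{Av2}. One way to see this is through the higher homotopies of Shamash, \cite{Sh}, and Eisenbud, \cite{Ei}, whose construction uses that the complex is a resolution. We conclude by showing that this hypothesis can be dropped at the cost of squaring the annihilator. The exponent depends neither on the length of the complex nor on the length of the sequence.

\begin{thm}\label{thm:square}
Let $F$ be a complex of modules over a commutative ring $R$, and let $\mathfrak a$ be the ideal of elements of $R$ that are null-homotopic on $F$. Then each sequence $f_1,\ldots,f_c$ in $\mathfrak a^2$ acts on a complex that is quasi-isomorphic to $F$.
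\end{thm}

The square plays the same role as in Tougeron's implicit function theorem, \cite{To}: the corrections are linear in the generators of $\mathfrak a$, so that the errors are again quadratic.

\begin{proof}
Choose $a_1,\ldots,a_m\in\mathfrak a$ and quadratic forms $q_i\in R[u_1,\ldots,u_m]$ with $f_i=q_i(a)$. Let $T=R\langle\eta_1,\ldots,\eta_m\rangle$ be the free associative algebra on generators of degree $1$, and let $\partial_j$ be the graded derivation of $T$ with $\partial_j\eta_l=\delta_{jl}$. The $\partial_j$ anticommute and have square zero, so $\mathcal U=R[u]\otimes_RT$ is a dg algebra with differential $D=\sum u_j\partial_j$. Sending $u_j$ to $a_j$ and $\eta_j$ to a null-homotopy of $a_j$ defines a morphism of dg algebras $\mathcal U\to\End_R(F)$.

We claim that each cycle in $\mathcal U$ that is homogeneous of positive degree in $u$ is a boundary. The identity $x=\partial_1(\eta_1x)+\eta_1\partial_1x$ shows that each $x\in T$ can be written as $y+\eta_1z$ with $y,z\in\ker\partial_1$, and applying $\partial_1$ shows that $y$ and $z$ are unique. Moreover $\ker\partial_1$ is stable under $\partial_j$ and under left multiplication by $\eta_j$ for $j\geq2$. Iterating, we get
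\[
T=\bigoplus_{j_1<\cdots<j_s}\eta_{j_1}\cdots\eta_{j_s}Z,\qquad Z=\bigcap_j\ker\partial_j ,
\]
where each summand is a copy of $Z$. Hence $\mathcal U\cong K(u)\otimes_RZ$ as complexes, where $K(u)$ is the Koszul complex over $R[u]$. As a complex of $R$-modules $K(u)$ is the direct sum of $R\cdot1$ and a contractible complex, and the claim follows.

Let $\tau_1,\ldots,\tau_c$ be central variables of degree $-2$. We construct $\sigma=\sum_{\alpha\neq0}\tau^\alpha\sigma_\alpha$, where $\sigma_\alpha\in\mathcal U$ is linear in $u$ and has degree $2|\alpha|-1$, such that
\[
E:=D\sigma+\sigma^2-\sum_i\tau_iq_i
\]
vanishes. Start with $\sigma=0$, and assume that $E$ vanishes to order $N\geq 1$ in $\tau$. Since $DE=E\sigma-\sigma E$, the coefficient $E_\alpha$ is a cycle when $|\alpha|=N$. It is quadratic in $u$, so by the claim $E_\alpha=D\theta_\alpha$ with $\theta_\alpha$ linear in $u$. After subtracting $\theta_\alpha$ from $\sigma_\alpha$ for all $\alpha$ with $|\alpha|=N$, the error $E$ vanishes to order $N+1$. In the limit $E=0$. Mapping to $\End_R(F)$ we get an operator $\delta=d+\sigma$ with
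\begin{equation}\label{eq:curved}
\delta^2=\sum_i\tau_if_i .
\end{equation}

The rest is the usual Koszul duality construction, cf.\ \cite{AB}. Let $\Gamma$ be the free $R$-module with basis $\tau^{-\alpha}$, $\alpha\in\mathbb N^c$, on which $\tau_i$ acts by multiplication, with $\tau_i\tau^{-\alpha}=0$ if $\alpha_i=0$. Using the standard sign rule, equip $F'=K(f)\otimes_R\Gamma\otimes_RF$ with
\[
d'=d_{K(f)}-\sum_ie_i\tau_i+\delta .
\]
By \eqref{eq:curved}, $(d')^2=0$. Since $d'e_i+e_id'=f_i$, the sequence $f$ acts on $F'$. Filter $F'$ by the weight, where $K(f)_j\otimes\tau^{-\alpha}\otimes F$ has weight $j+|\alpha|$. The part of weight $0$ is $F$. Each other graded piece is the tensor product of $F$ with a component of positive weight of the complex $(K(f)\otimes\Gamma,-\sum e_i\tau_i)$, and these components are contractible. Thus the inclusion $F\to F'$ is a quasi-isomorphism.
\end{proof}

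Our results do not decide the conjecture \eqref{eq:beh} itself. Besides the cyclic case in dimension four, they also leave open whether some system of parameters acts on the minimal resolution of each Artinian Gorenstein quotient of $Q$. Both ends of such a resolution have rank one, and so Theorem~\ref{thm:rank} gives nothing beyond \eqref{eq:beh}.

\end{document}
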